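# FROM OBTUSE RANDOM WALKS TO NORMAL MARTINGALES THROUGH A SINGLE MATRIX

Claude

*Autonomous unpublished manuscript*

## Abstract

Attal and Pautrat have shown, by means of quantum stochastic calculus, that a rescaled obtuse random walk in $\mathbb R^n$ converges in law to a normal martingale as soon as its rescaled 3-tensor converges. We give a short classical proof of this theorem. The characteristic function of one step of the walk is read from an $(n+1)\times(n+1)$ matrix, and that of the martingale is read from the limit of this matrix. The proof includes the existence, the uniqueness in law and the explicit form of the limit. It gives the convergence at every time, instead of almost every time.

## I. Introduction

A centered random variable in $\mathbb R^n$ with identity covariance takes at least $n+1$ values. Those which take exactly $n+1$ values are the *obtuse random variables* of Attal and Émery [A-E]. Each of them satisfies an equation $X\otimes X=I+T(X)$, for some 3-tensor $T$. Their continuous-time counterparts are the normal martingales which solve a *structure equation*, again governed by a 3-tensor.

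The main theorem of Attal and Pautrat ([A-P1], Theorem 14) links the two notions. Suppose that $X$ depends on a time step $h$ and that $\sqrt h\,T$ tends to a tensor $S$ as $h\to0$. Then, for almost every $t$, the sum of $\lfloor t/h\rfloor$ independent copies of $\sqrt h\,X$ converges in law to the value at time $t$ of the normal martingale governed by $S$.

The proof in [A-P1] takes place in Fock space. It combines the limit theorem for repeated quantum interactions of [A-P2], Hudson-Parthasarathy equations, a functional quantum Itô formula and an essential self-adjointness argument. The first of these ingredients has since been simplified by Belton, Gnacik and Lindsay [BGL], within the theory of quantum stochastic cocycles. There is also a probabilistic proof, due to Attal, Deschamps and Pellegrini [ADP], which covers complex walks and the convergence of processes. It builds on the approximation results of Taviot's thesis [Tav] (which we know through [A-P1] and [ADP]) and on the theory of structure equations of [A-E].

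Our purpose is to prove the theorem without any of these results. We use only Itô's formula with the elementary rules for square brackets, the simultaneous diagonalization of commuting symmetric matrices, and Lévy's continuity theorem. The idea is to write
$$
e^{ix}=1+ix+x^2g(x),\qquad g(x)=\sum_{m\ge2}\frac{i^m}{m!}\,x^{m-2},\tag{1}
$$
and to observe that, in discrete as well as in continuous time, multiplying by a jump amounts to applying a deterministic matrix. The random argument of $g$ can then be replaced by that matrix, and the theorem reduces to the continuity of $M\mapsto g(M)$. In particular we never study the asymptotics of the values of $X$ or of their probabilities, and we never separate small jumps from large ones.

Several ingredients are borrowed. The function $g$ is the kernel of Kolmogorov's formula for infinitely divisible laws with finite variance ([Bil], Section 28). The matrix we use is the one-site case of Theorem 5 of [A-P1]. Exponentials of block matrices with this scaling are expanded in [A-P2] and [BGL], and exponents such as (5) below are familiar from the realization of infinitely divisible laws on Fock space [Par]. Existence and uniqueness for constant structure equations are results of [A-E], and the idea of getting uniqueness from Itô's formula for exponentials is used in dimension one by Émery [Eme]. What we contribute is the direct route formed by the two parallel identities (3) and (8).

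Section two computes the characteristic function of an obtuse random variable. Section three does the same for the solutions of a structure equation and exhibits one solution. The convergence theorem is proved in section four, and section five illustrates it in the plane.

## II. The matrix of an obtuse random variable

Let us fix some notation. For a real 3-tensor $T=(T^{jk}_l)_{1\le j,k,l\le n}$ and for $\alpha\in\mathbb R^n$, we denote by $T(\alpha)$ the $n\times n$ matrix with entries
$$
T(\alpha)_{jk}=\sum_{l=1}^nT^{jk}_l\alpha_l .
$$
We call $T$ *symmetric* if $T^{jk}_l$ is invariant under the permutations of $j,k,l$. In that case each matrix $T(\alpha)$ is symmetric, and $T(\alpha)\beta=T(\beta)\alpha$. We write $\langle u,v\rangle=\sum_ju_jv_j$, also when $v$ is complex. For a square matrix $M$, the matrix $g(M)$ is defined by the series in (1). Since $g$ is entire, it depends continuously on $M$.

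Let $X=(X^1,\dots,X^n)$ be *obtuse*: it takes exactly $n+1$ values, each with positive probability, and satisfies $\mathbb E[X^j]=0$ and $\mathbb E[X^jX^k]=\delta_{jk}$. Put $X^0=1$. The functions of $X$ form an $L^2$ space of dimension $n+1$, so the orthonormal family $X^0,X^1,\dots,X^n$ is a basis of it. The expansion of the products $X^jX^k$ in this basis reads
$$
X\otimes X=I+T(X),\qquad\text{where}\quad T^{jk}_l=\mathbb E[X^jX^kX^l].
$$
This symmetric tensor $T$ is the *tensor of $X$*. For $\alpha\in\mathbb R^n$, seen as a column with transpose $\alpha^*$, we put
$$
M(\alpha)=\begin{pmatrix}0&\alpha^*\\ \alpha&T(\alpha)\end{pmatrix},\qquad
\widetilde\alpha=\begin{pmatrix}0\\ \alpha\end{pmatrix}.\tag{2}
$$

**Proposition 1.** – *The matrices $M(\alpha)$, $\alpha\in\mathbb R^n$, commute with each other, and*
$$
\mathbb E\big[e^{i\langle\alpha,X\rangle}\big]=1+\big\langle\widetilde\alpha,\,g(M(\alpha))\,\widetilde\alpha\big\rangle.\tag{3}
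$$

**Proof**

Put $Y=\langle\alpha,X\rangle$. In the basis $X^0,\dots,X^n$, the operator of multiplication by $Y$ has entries $\mathbb E[X^jYX^k]$, which are those of $M(\alpha)$. The first assertion follows, because multiplication operators commute.

The coordinate vector of $Y$ is $\widetilde\alpha$, hence that of $g(Y)Y$ is $g(M(\alpha))\widetilde\alpha$. By (1) and $\mathbb E[Y]=0$ we have $\mathbb E[e^{iY}]=1+\mathbb E[Y\cdot g(Y)Y]$, which is (3). ∎

## III. Structure equations with constant coefficients

We turn to continuous time. Filtrations satisfy the usual conditions and martingales are càdlàg. A square integrable martingale $Z=(Z^1,\dots,Z^n)$ with $Z_0=0$ is *normal* if all the processes $Z^j_tZ^k_t-\delta_{jk}t$ are martingales. Given a symmetric 3-tensor $S$, the *structure equation* with coefficient $S$ is
$$
[Z^j,Z^k]_t=\delta_{jk}\,t+\sum_{l=1}^nS^{jk}_l\,Z^l_t,\qquad 1\le j,k\le n.\tag{4}
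$$
We associate with it the function
$$
\psi(\alpha)=\big\langle\alpha,\,g(S(\alpha))\,\alpha\big\rangle.\tag{5}
$$

Recall that if $Y$ is a semimartingale and $A$ is an adapted càdlàg process with finite variation and $A_0=0$, then $[Y,A]_t=\int_0^t\Delta Y_u\,dA_u$, a pathwise Stieltjes integral ([J-S], I.4.49).

**Proposition 2.** – *Let $Z$ be a normal martingale, for a filtration $(\mathcal F_t)$, which satisfies (4). Then, for all $\alpha\in\mathbb R^n$ and $0\le s\le t$,*
$$
\mathbb E\big[e^{i\langle\alpha,Z_t-Z_s\rangle}\,\big|\,\mathcal F_s\big]=e^{(t-s)\psi(\alpha)}.\tag{6}
$$
*In particular $Z$ has independent increments and its law is determined by $S$.*

**Proof**

Put $Y=\langle\alpha,Z\rangle$ and $D=S(\alpha)$. Let $A=[Y,Z]$ be the finite variation process in $\mathbb R^n$ with coordinates $[Y,Z^k]$. By (4) and the symmetry of $S$,
$$
A_t=t\alpha+DZ_t.\tag{7}
$$
Take the bracket of both sides with $Y$. This gives $[Y,A]=D[Y,Z]=DA$, that is, for almost every path,
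$$
\Delta Y_u\,dA_u=D\,dA_u
$$
as vector-valued measures on bounded intervals. By iteration, $(\Delta Y_u)^m\,dA_u=D^m\,dA_u$ for all $m\geq 0$. The jumps of a càdlàg path are bounded on bounded intervals, so we may sum the series defining $g$:
$$
g(\Delta Y_u)\,dA_u=g(D)\,dA_u.\tag{8}
$$
Since $[Y,Y]=\langle\alpha,A\rangle$, we deduce from (8) and (7) that
$$
\int_0^tg(\Delta Y_u)\,d[Y,Y]_u=\langle\alpha,g(D)A_t\rangle=t\,\psi(\alpha)+\langle\alpha,g(D)DZ_t\rangle.\tag{9}
$$

Now Itô's formula can be written
$$
e^{iY_t}=1+i\int_0^te^{iY_{u-}}\,dY_u+\int_0^te^{iY_{u-}}\,g(\Delta Y_u)\,d[Y,Y]_u .
$$
Indeed, in the last integral the continuous part of $[Y,Y]$ receives the weight $g(0)=-\frac12$, and by (1) each jump contributes $e^{iY_{u-}}(e^{i\Delta Y_u}-1-i\Delta Y_u)$. Inserting (9), we see that
$$
e^{iY_t}-1-\psi(\alpha)\int_0^te^{iY_u}\,du
$$
is a sum of stochastic integrals of bounded predictable processes with respect to the square integrable martingales $Z^k$. It is therefore a martingale.

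Let $B\in\mathcal F_s$. Multiply the increment of this martingale over $[s,t]$ by $\mathbf 1_Be^{-iY_s}$ and take expectations. The bounded function $f(t)=\mathbb E[\mathbf 1_Be^{i(Y_t-Y_s)}]$ then satisfies
$$
f(t)=\mathbb P(B)+\psi(\alpha)\int_s^tf(u)\,du,\qquad t\ge s.
$$
Hence $f(t)=\mathbb P(B)\,e^{(t-s)\psi(\alpha)}$, which is (6). ∎

It remains to exhibit a solution. The next statement comes from [A-E], where its hypothesis is called *double symmetry*. We include the short standard argument.

**Proposition 3.** – *Let $S$ be a symmetric 3-tensor such that the matrices $S(\alpha)$ commute. Then there are an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$ and real numbers $\lambda_1,\dots,\lambda_n$ such that $S(e_k)=\lambda_k\,e_k\otimes e_k$ for all $k$.*

*Let $z^1,\dots,z^n$ be independent processes chosen as follows:*

*i) if $\lambda_k=0$, then $z^k$ is a standard Brownian motion;*

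*ii) if $\lambda_k\neq0$, then $z^k_t=\lambda_k(N^k_t-\lambda_k^{-2}t)$, where $N^k$ is a Poisson process with intensity $\lambda_k^{-2}$.*

*Then $Z=\sum_kz^ke_k$ is a normal martingale which satisfies (4).*

**Proof**

The commuting symmetric matrices $S(\alpha)$ have a common orthonormal basis of eigenvectors $e_1,\dots,e_n$. The vector $S(e_k)e_l=S(e_l)e_k$ is a multiple both of $e_l$ and of $e_k$, so it vanishes when $k\ne l$. Thus $S(e_k)=\lambda_k\,e_k\otimes e_k$ for some real $\lambda_k$.

The $z^k$ are square integrable martingales in their joint filtration, and $[z^k,z^l]=0$ for $k\neq l$ by independence. The bracket $[z^k,z^k]_t$ is $t$ in case i) and $\lambda_k^2N^k_t$ in case ii), so it always equals $t+\lambda_kz^k_t$. The matrix of brackets of $Z$ is therefore
$$
\sum_k(t+\lambda_kz^k_t)\,e_k\otimes e_k=tI+S(Z_t).
$$
This is (4). It shows that the processes $[Z^j,Z^k]_t-\delta_{jk}t$ are martingales, so $Z$ is normal. ∎

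## IV. Convergence of the random walks

Let $h$ run over a set of positive numbers accumulating at $0$. For each $h$, let $X_h$ be an obtuse random variable in $\mathbb R^n$, with tensor $T_h$ and matrices $M_h(\alpha)$ as in (2). Let $X_h(1),X_h(2),\dots$ be independent copies of $X_h$, and put
$$
W_h(t)=\sqrt h\,\sum_{p=1}^{\lfloor t/h\rfloor}X_h(p).
$$
We can now prove the theorem of Attal and Pautrat, with no exceptional set of times.

**Theorem 4.** – *Suppose that $\sqrt h\,T_h$ converges to a 3-tensor $S$ as $h\to0$. Then there is a normal martingale $Z$ which satisfies (4). It is unique in law and is described by Proposition 3. For every $t\ge0$, the random variable $W_h(t)$ converges in law to $Z_t$.*

**Proof**

For every $\alpha\in\mathbb R^n$ the hypothesis gives
$$
M_h(\sqrt h\,\alpha)=\begin{pmatrix}0&\sqrt h\,\alpha^*\\ \sqrt h\,\alpha&\sqrt h\,T_h(\alpha)\end{pmatrix}
\ \longrightarrow\ \begin{pmatrix}0&0\\0&S(\alpha)\end{pmatrix}.\tag{10}
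$$
Symmetry and commutation pass to the limit, so $S$ is symmetric and the matrices $S(\alpha)$ commute. Propositions 3 and 2 then give the existence of $Z$ and its uniqueness in law.

Apply (3) to the vector $\sqrt h\,\alpha$. We get
$$
\mathbb E\big[e^{i\langle\alpha,\sqrt hX_h\rangle}\big]=1+h\,\psi_h(\alpha),\qquad\text{where}\quad
\psi_h(\alpha)=\big\langle\widetilde\alpha,\,g\big(M_h(\sqrt h\,\alpha)\big)\,\widetilde\alpha\big\rangle .
$$
By (10) and the continuity of $M\mapsto g(M)$, the number $\psi_h(\alpha)$ tends to $\langle\alpha,g(S(\alpha))\alpha\rangle=\psi(\alpha)$. Consequently
$$
\mathbb E\big[e^{i\langle\alpha,W_h(t)\rangle}\big]=\big(1+h\,\psi_h(\alpha)\big)^{\lfloor t/h\rfloor}\ \longrightarrow\ e^{t\psi(\alpha)}.
$$
By (6), the limit is $\mathbb E[e^{i\langle\alpha,Z_t\rangle}]$. Lévy's continuity theorem concludes the proof. ∎

This settles Theorem 14 of [A-P1]. The convergence of the whole processes, obtained in [ADP], is not part of that theorem, but it follows at little cost. We use the following classical tightness criterion (a special case of [J-S], Theorem VI.4.1). A sequence $(V_m)$ of càdlàg processes in $\mathbb R^n$, started at $0$, is tight for the Skorokhod topology if there is a constant $C$ such that, for all $m$ and all $0\le r\le s\le t$,
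$$
\mathbb E\,\|V_m(t)\|^2\le Ct,\qquad
\mathbb E\big[\|V_m(s)-V_m(r)\|^2\,\|V_m(t)-V_m(s)\|^2\big]\le C(t-r)^2 .
$$

**Theorem 5.** – *Under the hypothesis of Theorem 4, the process $W_h$ converges in law to $Z$ in the Skorokhod space of càdlàg paths from $\mathbb R^+$ to $\mathbb R^n$.*

**Proof**

The characteristic function of $W_h(t)-W_h(s)$ is $(1+h\psi_h(\alpha))^{\lfloor t/h\rfloor-\lfloor s/h\rfloor}$, which tends to $e^{(t-s)\psi(\alpha)}$. Since $W_h$ and $Z$ have independent increments, the finite-dimensional laws converge.

For tightness, note first that $\mathbb E\|W_h(t)\|^2\le nt$. Next put $k=\lfloor s/h\rfloor-\lfloor r/h\rfloor$ and $l=\lfloor t/h\rfloor-\lfloor s/h\rfloor$. By independence, the second expectation in the criterion equals $n^2h^2kl$. If $t-r<h$, then $k+l\le1$ and so $kl=0$. Otherwise $h(k+l)\le t-r+h\le2(t-r)$, and so $h^2kl\le(t-r)^2$. The criterion thus applies, with $C=n^2$, along every sequence $h\to0$. ∎

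## V. Some examples in the plane

To finish, we read off the limits for the three situations considered in the last section of [A-P1].

If the law of $X_h$ does not depend on $h$, then $S=0$ and $\psi(\alpha)=g(0)\|\alpha\|^2=-\frac12\|\alpha\|^2$. The limit is a planar Brownian motion.

Next, for $h<\frac12$, put $c=\sqrt{1/h-2}$. Let $X_h$ take the values $(1,0)$, $(-1,c)$, $(-1,-2/c)$ with probabilities $\frac12$, $h$, $\frac12-h$. Computing third moments gives
$$
T_h(\alpha)=\begin{pmatrix}0&-\alpha_2\\-\alpha_2&-\alpha_1+(c-2/c)\,\alpha_2\end{pmatrix},
\qquad
S(\alpha)=\begin{pmatrix}0&0\\0&\alpha_2\end{pmatrix}.
$$
Hence
$$
\psi(\alpha)=\alpha_1^2\,g(0)+\alpha_2^2\,g(\alpha_2)=-\tfrac12\alpha_1^2+\big(e^{i\alpha_2}-1-i\alpha_2\big).
$$
The two coordinates of the limit are independent. The first is a Brownian motion and the second is a compensated Poisson process with intensity $1$.

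Finally, for $h<\frac12$, put $a=\sqrt{2h/(1-2h)}$. Let $X_h$ take the value $(a,0)$ with probability $1-2h$, and each of the two values $(-1/a,\pm1/\sqrt{2h})$ with probability $h$. Then
$$
T_h(\alpha)=-\frac1a\begin{pmatrix}(1-a^2)\,\alpha_1&\alpha_2\\ \alpha_2&\alpha_1\end{pmatrix},
\qquad
S(\alpha)=-\frac1{\sqrt2}\begin{pmatrix}\alpha_1&\alpha_2\\ \alpha_2&\alpha_1\end{pmatrix}.
$$
The orthonormal vectors $e_\pm=(-1,\pm1)/\sqrt2$ satisfy $S(e_\pm)=e_\pm\otimes e_\pm$. By Proposition 3 the limit is
$$
Z_t=(N^+_t-t)\,e_++(N^-_t-t)\,e_-,
$$
where $N^+$ and $N^-$ are independent Poisson processes with intensity $1$.

## References

[ADP]: Attal S., Deschamps J. and Pellegrini C.: "*Complex obtuse random walks and their continuous-time limits*", Probability Theory and Related Fields 165 (2016), p. 65-116; arXiv:1312.3731.

[A-E]: Attal S. and Émery M.: "*Équations de structure pour des martingales vectorielles*", Séminaire de Probabilités XXVIII, Lecture Notes in Mathematics 1583, Springer (1994), p. 256-278.

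[A-P1]: Attal S. and Pautrat Y.: "*From $(n+1)$-level atom chains to $n$-dimensional noises*", arXiv:math/0402064 (2004).

[A-P2]: Attal S. and Pautrat Y.: "*From repeated to continuous quantum interactions*", Annales Henri Poincaré 7 (2006), p. 59-104.

[BGL]: Belton A.C.R., Gnacik M. and Lindsay J.M.: "*Strong convergence of quantum random walks via semigroup decomposition*", Annales Henri Poincaré 19 (2018); arXiv:1712.02848.

[Bil]: Billingsley P.: "*Probability and measure*", third edition, Wiley (1995).

[Eme]: Émery M.: "*On the Azéma martingales*", Séminaire de Probabilités XXIII, Lecture Notes in Mathematics 1372, Springer (1989), p. 66-87.

[J-S]: Jacod J. and Shiryaev A.N.: "*Limit theorems for stochastic processes*", second edition, Springer (2003).

[Par]: Parthasarathy K.R.: "*An introduction to quantum stochastic calculus*", Monographs in Mathematics 85, Birkhäuser (1992).

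[Tav]: Taviot G.: "*Martingales et équations de structure : étude géométrique*", thesis, Strasbourg (1999).
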